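\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slope}{\mathrm{slope}}
\newcommand{\gap}{\mathrm{gap}}
\newtheorem{question}[theorem]{Question}
\hideLIPIcs
\nolinenumbers

\title{Tight Bounds for Fast Hough Transforms}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}

\maketitle

\begin{abstract}
The Hough transform, or discrete Radon transform, sums an $n\times n$ image along $n^2$ discretized lines. The fast algorithm of Brady and Yong (1992) uses $O(n^2\log n)$ additions, but its discrete lines deviate from straight lines by $\Theta(\log n)$ pixels. Constant deviation can be achieved with $O(n^2\log^3 n)$ additions (Brady, 1998; Kazimirov and Nikolaev, 2025), and the optimal deviation $\frac12$ with $O(n^{8/3})$ additions (Nikolaev et al., 2023). The best previous lower bound is $\Omega(n^2\log n)$, for prescribed families of discrete lines (Khanipov, 2018). This leaves open whether an algorithm can be both as fast as the Brady--Yong algorithm and accurate to within a constant.

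We show that this is impossible for algorithms that only add, and we determine the tradeoff up to a constant factor. For every $1\le\Delta\le\log n$, deviation $\Delta$ requires $\Omega(n^2\log^3 n/\Delta^2)$ additions, however the discrete lines are chosen, and this many suffice. The proof combines a convex-hull potential with a Kakeya-type maximal inequality for the Brady--Yong network. For deviation $\frac12$, we raise the lower bound to $\Omega(n^{5/2})$ additions, and we give an algorithm, using multiplications, that runs in $\tilde{O}(n^{5/2})$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{image} assigns a value $f(x,y)$ to each \emph{pixel} $(x,y)\in\{0,\ldots,n-1\}^2$. Its \emph{Hough transform} records the sums of $f$ along straight lines, and is a basic tool in line detection and tomography. By symmetry, it is enough to handle slopes in $[0,1]$. With $N=n-1$, the \emph{standard lines} are
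\[
\ell_{t,s}(x)=s+tx/N,\qquad t,s\in\{0,\ldots,N\}.
\]
A line has to be discretized before we can sum along it. A \emph{pattern} is a set of pixels with exactly one pixel in each column. Its \emph{error} with respect to a line $\ell$ is the maximum of $|y-\ell(x)|$ over its pixels $(x,y)$. Outside the $n$ rows, the image is extended either by zeros or periodically; our results hold under both conventions.

A \emph{summation circuit} is a directed acyclic graph whose \emph{inputs} are the pixel values, and each of whose \emph{gates} adds the values of two earlier nodes. Its \emph{size} is the number of gates. The circuit has \emph{error} at most $\Delta$ if, for every standard line, some node computes (identically in $f$) the sum over a pattern of error at most $\Delta$. Let $T(n,\Delta)$ be the minimum size of such a circuit. The designer is free to choose both the patterns and the order of the additions. Rounding to the nearest pixel gives error $\frac12$, and we call this the \emph{exact} transform.

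Brady and Yong~\cite{BY92} constructed a circuit of size $O(n^2\log n)$ by recursively joining patterns from the two halves of the image. This \emph{fast Hough transform} was found several times~\cite{GD96,Vui94}, and the same recursion is used for dedispersion in radio astronomy~\cite{Tay74}. Its error is $\frac16\log n+O(1)$, and this value is attained~\cite{KE21}. Brady~\cite{Bra98} reduced the error by running the recursion on a finer grid. Recently, Kazimirov and Nikolaev~\cite{KN25} extended his method to all image sizes, and obtained $T(n,\frac12+\eps)=O(n^2\log^3 n)$ for every fixed $\eps>0$. For the exact transform, Khanipov~\cite{Kha18b} gave a circuit of size $O(n^3/\log n)$, and Nikolaev et al.~\cite{NEK23} improved the size to $O(n^{8/3})$.

In the other direction, Khanipov~\cite{Kha18a} proved that $\Omega(n^2\log n)$ additions are needed for the Brady--Yong patterns, and for a class of strip patterns that includes the classical Hough transform. This bound does not distinguish accurate transforms from inaccurate ones, and so the following question has remained open.

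\begin{question}\label{q:main}
Is there a summation circuit of size $O(n^2\log n)$ with error $O(1)$? More generally, how does $T(n,\Delta)$ depend on $\Delta$?
\end{question}

\subparagraph{Related Previous Work.}
Summation circuits are known as SUM circuits in complexity theory~\cite{JS13}, and as the offline semigroup model in range searching~\cite{Cha97}. A standard way to prove lower bounds in these models is to show that a given incidence matrix has no large all-ones submatrix. In Question~\ref{q:main}, the matrix is not given, and the patterns of nearby lines may even coincide. For online halfspace queries, Br\"onnimann, Chazelle, and Pach~\cite{BCP93} and Arya, Mount, and Xia~\cite{AMX12} obtained lower bounds by examining the points close to the boundary of a range and the thin caps of a stored set. We use that viewpoint for the exact transform.

\subparagraph{Our Contribution.}
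We answer the first part of Question~\ref{q:main} in the negative, and determine $T(n,\Delta)$ from constant to logarithmic error. The upper bound below is Brady's construction; the lower bound is new.

\begin{theorem}\label{thm:main}
For $1\le\Delta\le\log n$, we have $T(n,\Delta)=\Theta(n^2\log^3 n/\Delta^2)$.
\end{theorem}

Consequently, the $O(n^2\log^3 n)$ bound is optimal for every constant error greater than $\frac12$. Furthermore, every circuit of size $O(n^2\log n)$ has error $\Omega(\log n)$, so the Brady--Yong algorithm is asymptotically as accurate as its size permits.

As the error approaches $\frac12$, the cost grows by a polynomial factor.

\begin{theorem}\label{thm:exactLB}
For $0\le\eps\le\frac12$, we have $T(n,\frac12+\eps)=\Omega\big(n^2/\max\{\eps,n^{-1/3}\}^{3/2}\big)$. In particular, the exact transform requires $\Omega(n^{5/2})$ additions.
\end{theorem}

This does not match the $O(n^{8/3})$ circuit of~\cite{NEK23}. We can, however, improve on that running time if multiplications are allowed.

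\begin{theorem}\label{thm:exactUB}
If the pixel values are integers of $O(\log n)$ bits, then the exact Hough transform can be computed deterministically with $n^{5/2}\log^{O(1)}n$ bit operations.
\end{theorem}

\subparagraph{Outline.}
On a grid of spacing $h$, each level of the Brady--Yong recursion costs about $n^2/h^2$ additions and contributes about $h$ to the error (Section~\ref{sec:pre}). We show that an arbitrary circuit faces the same tradeoff on average over the levels. First, we prove that a random path in the Brady--Yong network cannot be steered into a sparse set of states by a height perturbation of small total variation (Section~\ref{sec:paths}). Second, we reduce Theorem~\ref{thm:main} to placing the gates of a given circuit into this network (Section~\ref{sec:redux}). Third, we place each gate according to a supporting line of its convex hull, and show that the error bound keeps these lines consistent from level to level (Section~\ref{sec:weights}). Theorems~\ref{thm:exactLB} and~\ref{thm:exactUB} are proved in Section~\ref{sec:exact}.

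\section{Preliminaries}
\label{sec:pre}

Logarithms are binary, $n$ is sufficiently large, and all implied constants are absolute unless indicated otherwise.

\subparagraph{Nodes as Sets of Pixels.}
Our lower bounds use only patterns that stay inside the image. A circuit without subtraction has no cancellation. Hence every node that contributes to such a pattern computes the sum over a set of pixels in distinct columns, and the set of a gate is the disjoint union of the sets of its two operands, called its \emph{children}. We discard all other nodes, and use the same symbol for a node and its set. The nodes that contribute to one pattern form a binary tree whose leaves are the pixels of the pattern.

We may restrict a circuit to a subset of the columns by deleting the other inputs and bypassing gates that lose an operand. This does not increase the size.

\subparagraph{The Dyadic Network.}
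Fix an integer $J$ and a unit of height $h>0$. For $0\le j\le J$, a \emph{state at level $j$} is an integer triple $X=(Q,A,B)$ with $0\le Q<2^{J-j}$. It represents the $2^j$ consecutive columns starting at $q_X=Q2^j$, together with the line
\[
\ell_X(x)=h\big(B+A(x-q_X)/2^j\big).
\]
If $j\ge1$, the two \emph{children} of $X$ are the states
\begin{equation}\label{eq:child}
\big(2Q+b,\ \lfloor A/2\rfloor,\ B+b\lfloor A/2\rfloor\big),\qquad b\in\{0,1\},
\end{equation}
at level $j-1$. On the columns of a child, its line differs from $\ell_X$ by at most $h$. For $u\in\Z$, we write $X+u=(Q,A,B+u)$.

\begin{lemma}[Brady~\cite{Bra98}; Kazimirov and Nikolaev~\cite{KN25}]\label{lem:upper}
For every integer $M\ge1$, there is a summation circuit of size $O(M^2n^2\log n)$ and error at most $\frac12+(\lceil\log n\rceil+1)/M$.
\end{lemma}
\begin{proof}
Let $J=\lceil\log n\rceil$ and $h=1/M$. Assign to $\ell_{t,s}$ the state $(0,\lfloor M2^Jt/N\rfloor,Ms)$ at level $J$, whose line is within $h$ of $\ell_{t,s}$. Let each descendant at a positive level be the sum of its children. Let each descendant $(Q,A,B)$ at level $0$ be the pixel nearest to $(Q,hB)$, omitting columns beyond $N$. The error is at most $\frac12+(J+1)h$. At level $j$, we use $2^{J-j}$ values of $Q$, $O(M2^j)$ values of $A$, and $O(Mn)$ values of $B$.
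\end{proof}

\section{Perturbed Paths in the Dyadic Network}
\label{sec:paths}

Fix positive integers $J$, $M$, and $H$. Let $\Omega_j$ be the set of states at level $j$ with $0\le A<M2^j$, where $B$ is taken modulo $H$. Then $|\Omega_j|=2^JMH$ for every $j$. A \emph{random path} $X_J,\ldots,X_0$ starts at a uniformly random state of $\Omega_J$, and moves to a uniformly random child in each step. Every state below level $J$ has exactly two parents, so $X_j$ is uniform in $\Omega_j$.

For $\Lambda\ge1$, let $\mathcal{U}_\Lambda$ be the set of integer sequences $u=(u_0,\ldots,u_J)$ with
\[
u_J=0\qquad\text{and}\qquad\sum_{j=0}^{J-1}|u_j-u_{j+1}|\le\Lambda J.
\]
We bound how often the perturbed path $(X_j+u_j)$ can visit a sparse set, where $u$ is chosen with full knowledge of the path. This is analogous to a Kakeya maximal estimate~\cite{Cor77}. For a tight bound, we need an estimate that does not deteriorate as $J$ grows.

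\subsection{Mixing of Heights}

We equip functions on $\Omega_j$ with the $L^2$ norm of the uniform distribution. Let $U$ be the shift operator $(Uf)(X)=f(X+1)$. A \emph{$K$-step operator} is a map of the form $(\mathcal{P}f)(X)=\E[f(X_{j-K})\mid X_j=X]$. It has norm at most $1$ and commutes with $U$.

\begin{lemma}\label{lem:mix}
For every integer $k\ge1$, there is an integer $K=O(k^2)$ such that every $K$-step operator $\mathcal{P}$ satisfies $\|(1-U)\mathcal{P}\|\le4^{-k}$.
\end{lemma}
\begin{proof}
By Fourier expansion in $B$, it is enough to consider functions of the form $F(Q,A)e^{2\pi i\xi B}$ for a fixed $\xi\in\frac1H\Z$ with $|\xi|\le\frac12$. If $\xi=0$, then $1-U$ vanishes on them. Otherwise, choose an integer $t\ge0$ with $\frac14<2^t|\xi|\le\frac12$. On these functions, $1-U$ has norm at most $\pi2^{-t}$.

Consider $m=t+2$ consecutive steps. By~\eqref{eq:child}, their operator is block diagonal, with one block for each value of $(Q,\lfloor A/2^m\rfloor)$. The rows of a block are indexed by the lowest $m$ bits of $A$, and the columns by the choices $b_1,\ldots,b_m$ of the children. The entries are
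\[
2^{-m}\exp\Big(2\pi i\xi\sum_{r=1}^m b_r\lfloor A/2^r\rfloor\Big).
\]
Pair the rows that differ only in the bit of value $2^{m-1}$, and pair the columns that differ only in $b_1$. After multiplying its rows and columns by complex numbers of modulus one, each resulting $2\times2$ submatrix becomes
\[
2^{-m}\begin{pmatrix}1&1\\1&\zeta\end{pmatrix},\qquad\text{where }\zeta=e^{2\pi i\xi2^t}.
\]
Since $\mathrm{Re}\,\zeta\le0$, its norm is $2^{-m}\sqrt{2+|1+\zeta|}\le2^{-m}\sqrt{2+\sqrt2}$. The block is a $2^{m-1}\times2^{m-1}$ array of such submatrices, so its norm is at most $\gamma=\frac12\sqrt{2+\sqrt2}<1$.

It follows that $(1-U)\mathcal{P}$ has norm at most $\pi2^{-t}\gamma^{\lfloor K/(t+2)\rfloor}$ at frequency $\xi$. This is at most $4^{-k}$ if $t\ge2k+2$. For smaller $t$, the same bound holds when $K$ is a sufficiently large multiple of $k^2$.
\end{proof}

\subsection{A Maximal Inequality}

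The next proof combines chaining~\cite{Dud67} with the operator method for Chernoff bounds on Markov chains~\cite{Gil98}.

\begin{lemma}\label{lem:sets}
Let $Z_j\subseteq\Omega_j$ for $0\le j<J$, and let $\delta=\frac1J\sum_j|Z_j|/|\Omega_j|$. Then
\[
\E\max_{u\in\mathcal{U}_\Lambda}\big|\{0\le j<J:X_j+u_j\in Z_j\}\big|=O_\Lambda(\delta^{1/6}J).
\]
\end{lemma}
\begin{proof}
Assume that $\delta>0$, and choose an integer $k_0\ge1$ with $2^{k_0}=\Theta(\delta^{-5/6})$. Let $f_j$ be the indicator of $Z_j+\{0,\ldots,2^{k_0}-1\}$. For $k\ge k_0$, put
\[
F_{j,k}=2^{-k}\sum_{i=0}^{2^k-1}U^if_j
\qquad\text{and}\qquad
\varphi_{j,k}=F_{j,k}-F_{j,k+1}=\tfrac12\big(F_{j,k}-U^{2^k}F_{j,k}\big).
\]
Then $F_{j,k_0}=1$ on $Z_j$. As $k\to\infty$, the function $F_{j,k}$ converges to the average $\bar f_j$ of $f_j$ over all heights $B$. Hence
\begin{equation}\label{eq:decomp}
\mathbf{1}_{Z_j}\le\bar f_j+\sum_{k\ge k_0}\varphi_{j,k}.
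\end{equation}
The terms $\bar f_j$ do not depend on the perturbation, and contribute at most $2^{k_0}\delta J$ in expectation. Fix $k\ge k_0$, and let $\Phi(u)=\sum_{j<J}\varphi_{j,k}(X_j+u_j)$. We bound $\E\max_u\Phi(u)$.

\smallskip\noindent\emph{Rounding the perturbation.}
Let $r=2^{k/2}$. Given $u\in\mathcal{U}_\Lambda$, define $v_J=0$ and, for decreasing $j$, let $v_j=v_{j+1}$ if $|u_j-v_{j+1}|\le r$, and $v_j=u_j$ otherwise. Then $|u_j-v_j|\le r$ for all $j$. A unit shift changes $\varphi_{j,k}$ by at most $2^{-k}$, and so $\Phi(u)\le\Phi(v)+2^{-k/2}J$.

Let $\mathcal{V}$ be the set of all sequences $v$ obtained in this way. Each of them lies in $\mathcal{U}_\Lambda$ and has at most $\Lambda J/r$ nonzero increments. To count them, give a zero increment the weight $1$, an increment $d\ne0$ the weight $r^{-2}e^{-|d|/r}$, and a sequence the product of the weights of its increments. All sequences together have weight at most $(1+2/r)^J$, and each member of $\mathcal{V}$ has weight at least $(er^2)^{-\Lambda J/r}$. Therefore
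\begin{equation}\label{eq:count}
\ln|\mathcal{V}|=O_\Lambda(k2^{-k/2}J).
\end{equation}

\smallskip\noindent\emph{Exponential moments.}
Fix $v\in\mathcal{V}$, let $K$ be as in Lemma~\ref{lem:mix}, and let $\tau=2^{-k/4}$. Split the levels into residue classes modulo $2K$. Consider a class with $m$ levels, and let $\Phi'$ be the part of $\Phi(v)$ that comes from them. By the Markov property, $\E e^{\tau\Phi'}$ is at most the product of the norms of $m$ operators of the form $\mathcal{P}'e^{\tau\varphi}\mathcal{P}$. Here $\varphi$ is a shift of some $\varphi_{j,k}$, acting by multiplication. Each of $\mathcal{P}$ and $\mathcal{P}'$ is a $K$-step operator or, at the two ends of the product, the projection onto the constants. The latter also commutes with $U$ and satisfies the bound of Lemma~\ref{lem:mix}.

Put $w=2^k$. For a function $F$ with values in $[0,1]$, we have the operator identity
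\[
\varphi=\tfrac12\big(F-U^wFU^{-w}\big)=\tfrac12\big((1-U^w)F+U^wF(1-U^{-w})\big).
\]
By Lemma~\ref{lem:mix}, $\|\mathcal{P}'\varphi\mathcal{P}\|\le w4^{-k}=2^{-k}$. Since $|e^z-1-z|\le z^2$ for $|z|\le1$, we obtain $\|\mathcal{P}'e^{\tau\varphi}\mathcal{P}\|\le1+\tau2^{-k}+\tau^2$. H\"older's inequality over the $2K$ classes now gives
\[
\E\exp\Big(\frac{\tau}{2K}\Phi(v)\Big)\le\exp\Big(\frac{J}{2K}\big(\tau2^{-k}+\tau^2\big)\Big).
\]

\smallskip\noindent\emph{Summation over all scales.}
By Jensen's inequality and~\eqref{eq:count},
\[
\E\max_{v\in\mathcal{V}}\Phi(v)\le\frac{2K}{\tau}\ln|\mathcal{V}|+(2^{-k}+\tau)J=O_\Lambda(k^32^{-k/4}J).
\]
Thus $\E\max_u\Phi(u)=O_\Lambda(2^{-k/5}J)$. Summing~\eqref{eq:decomp}, the expectation in the lemma is at most $2^{k_0}\delta J+O_\Lambda(2^{-k_0/5}J)=O_\Lambda(\delta^{1/6}J)$.
\end{proof}

\begin{corollary}\label{cor:max}
Let $W$ be a nonnegative function on $\Omega_0\cup\cdots\cup\Omega_{J-1}$ with average $\overline{W}$. Then
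\[
\E\max_{u\in\mathcal{U}_\Lambda}\sum_{j<J}W(X_j+u_j)^{1/10}=O_\Lambda\big(\overline{W}^{1/10}J\big).
\]
\end{corollary}
\begin{proof}
The set $\{W^{1/10}>r\}$ has density at most $\overline{W}/r^{10}$. Apply Lemma~\ref{lem:sets} to this set and integrate over $r$. The left-hand side is at most a constant times $J\int_0^\infty\min\{1,(\overline{W}/r^{10})^{1/6}\}\,dr=O(\overline{W}^{1/10}J)$.
\end{proof}

\section{Reduction to Weights on the Network}
\label{sec:redux}

Let $1\le\Delta\le\log n$. In this section and the next, we set
\[
J=\lfloor\log n\rfloor,\qquad M=\lceil J/\Delta\rceil,\qquad h=\frac{1}{4M},\qquad H=M2^J.
\]
Note that $\Delta/h\le12J$. The following lemma converts an arbitrary circuit into weights on the states. We prove it in Section~\ref{sec:weights}.

\begin{lemma}\label{lem:weights}
There are absolute constants $\Lambda$ and $c>0$ with the following property. For every summation circuit of size $S$ and error at most $\Delta$, there is a nonnegative function $W$ on $\Omega_0\cup\cdots\cup\Omega_{J-1}$ of total weight $O(S)$ such that a random path satisfies
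\[
\max_{u\in\mathcal{U}_\Lambda}\sum_{j<J}W(X_j+u_j)^{1/10}\ge cJ
\]
with probability at least $\frac12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemma~\ref{lem:upper}, applied with grid parameter $\Theta(\log n/\Delta)$. For the lower bound, let $W$ be the function provided by Lemma~\ref{lem:weights}. Corollary~\ref{cor:max} implies $\overline{W}=\Omega(1)$. The domain of $W$ has $J2^JMH=J4^JM^2$ states, and so $S=\Omega(J4^JM^2)=\Omega(n^2\log^3 n/\Delta^2)$.
\end{proof}

\section{Construction of Weights from a Circuit}
\label{sec:weights}

Fix a circuit of size $S$ and error at most $\Delta$, and restrict it to the first $2^J$ columns. Represent each state of $\Omega_J$ by the integer triple with $H\le B<2H$. Its line $\ell$ has slope in $[0,\frac14)$ and intercept in $[2^{J-2},2^{J-1})$, and it is within distance $1$ of a standard line. Hence we can assign to $\ell$ a node, called its \emph{root}, whose pattern has error at most $2\Delta$ with respect to $\ell$. This pattern lies inside the image.

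Choose the top state and a column $0\le x<2^J$ uniformly and independently. Let $\ell$ be the line of the top state, and let $X_j$ be its descendant at level $j$ that contains column $x$. For now, we keep the heights $B$ as integers. Modulo $H$, the sequence $X_J,\ldots,X_0$ is a random path.

\subsection{Roofs of Nodes}

For a node $G$, let $\E_G$ denote the average over the columns $x'$ of $G$. The \emph{center} and the \emph{spread} of $G$ are
\[
c_G=\E_G\,x'\qquad\text{and}\qquad\sigma_G=\min_{r\in\mathbb{R}}\E_G|x'-r|.
\]
We have $\E_G|x'-c_G|\le2\sigma_G$. Since the columns are distinct integers, $\sigma_G<1$ implies $|G|\le3$.

Let $(c_G,z_G)$ be the highest point of the convex hull of $G$ on the vertical line through $c_G$. Fix a nonvertical line $\lambda_G$ through this point that lies on or above $G$, and call it the \emph{roof} of $G$. The roof depends only on $G$, and not on the lines whose patterns use $G$.

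Suppose that $G$ is partitioned into nodes, called \emph{pieces}, and let $\gamma=\gamma(x')$ be the piece that contains column $x'$. For a line $\lambda$ on or above $G$, define
\[
\gap(\lambda,G)=\E_G\big[\lambda(c_\gamma)-z_\gamma\big].
\]
Every term in this average is nonnegative. Since $\E_G\,c_\gamma=c_G$, we have
\begin{equation}\label{eq:gap}
\gap(\lambda,G)=\big(\lambda(c_G)-z_G\big)+\gap(\lambda_G,G),
\end{equation}
where both summands are nonnegative.

\begin{lemma}\label{lem:roof}
If $\sigma_G\ge2^j$ and every piece has spread less than $2^{j-2}$, then every line $\lambda$ on or above $G$ satisfies
\[
0\le\lambda(c_G)-z_G\le\gap(\lambda,G)
\qquad\text{and}\qquad
2^j\,|\slope(\lambda)-\slope(\lambda_G)|\le4\,\gap(\lambda,G).
\]
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:gap}. For the second, write $(\lambda-\lambda_G)(x')=\mu(x'-r)$, assuming that the slopes differ. Both lines pass on or above every point $(c_\gamma,z_\gamma)$, so
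\[
|\mu|\,\E_G|c_\gamma-r|\le\gap(\lambda,G)+\gap(\lambda_G,G)\le2\,\gap(\lambda,G).
\]
On the other hand, $\E_G|c_\gamma-r|\ge\sigma_G-\E_G|x'-c_\gamma|\ge2^j-2^{j-1}=2^{j-1}$.
\end{proof}

\subsection{Following a Random Column}

Consider the path in the circuit from the root of $\ell$ to its pixel in column $x$. For $-2\le j\le J$, let $g_j$ be the first node on this path whose spread is less than $2^j$. Thus $g_J$ is the root and $g_j\subseteq g_{j+1}$. Conditioned on $\ell$ and $g_j$, the column $x$ is uniform among the columns of $g_j$.

A level $j\in\{0,\ldots,J-1\}$ is \emph{active} if $g_j\ne g_{j+1}$, that is, if the spread of $g_{j+1}$ is at least $2^j$. When we work at level $j$, the pieces of $g_{j+1}$ are the possible values of $g_{j-2}$. Our potential is
\[
V_j=z_{g_j}-\ell(c_{g_j}),
\]
which satisfies $|V_j|\le2\Delta$. For an active level $j$, with $G=g_{j+1}$, define
\[
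\rho_j=\lambda_G(c_{g_j})-z_{g_j},\qquad
b_j=\gap(\lambda_G,G),\qquad
\kappa_j=2^j\,|\slope(\lambda_G)-\slope(\ell)|.
\]
For an inactive level, these three quantities are zero.

\begin{lemma}\label{lem:drift}
$\E\sum_{j=0}^{J-1}\big(b_j+\kappa_j+|V_{j+1}-V_j|\big)=O(\Delta)$.
\end{lemma}
\begin{proof}
\emph{Gap analysis.}
At an active level $j$, with $G=g_{j+1}$, we have
\begin{equation}\label{eq:V}
V_{j+1}-V_j=\rho_j-\big(\slope(\lambda_G)-\slope(\ell)\big)(c_{g_j}-c_G).
\end{equation}
Conditioned on $\ell$ and $G$, the last term has mean zero. Hence $\E\rho_j=\E(V_{j+1}-V_j)$, and $\E\sum_j\rho_j\le4\Delta$. Similarly, $\gap(\lambda_G,G)=\E[V_{j+1}-V_{j-2}\mid\ell,G]$. This conditional expectation is nonnegative at inactive levels as well, so $\E\sum_jb_j\le12\Delta$.

\smallskip\noindent\emph{Slope analysis.}
At the highest active level $j$, the node $g_{j+1}$ is the root. The line $\ell+2\Delta$ lies on or above it and has gap at most $4\Delta$. Lemma~\ref{lem:roof} gives $\kappa_j\le16\Delta$.

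For any other active level $j$, let $i>j$ be the next active level. Then $g_i=g_{j+1}$. By~\eqref{eq:gap}, the roof of $g_{i+1}$ has gap $\rho_i+b_j$ over $g_{j+1}$. Lemma~\ref{lem:roof} yields
\[
\kappa_j\le\tfrac12\kappa_i+4(\rho_i+b_j).
\]
Summation over the active levels gives $\sum_j\kappa_j\le32\Delta+8\sum_j(\rho_j+b_j)$, which has expectation $O(\Delta)$.

\smallskip\noindent\emph{Variation analysis.}
Conditioned on $\ell$ and $G=g_{j+1}$, the mean of $|c_{g_j}-c_G|$ is at most $2\sigma_G<2^{j+2}$. By~\eqref{eq:V}, we have $\E|V_{j+1}-V_j|\le\E\rho_j+4\,\E\kappa_j$.
\end{proof}

We can now define the perturbation. Let $u_J=0$. For $0\le j<J$, let $u_j$ be an integer nearest to $(\ell(x)+V_{j+1}-\ell_{X_j}(x))/h$, and put $Y_j=X_j+u_j$. Then
\begin{equation}\label{eq:Y}
|\ell_{Y_j}(x)-\ell(x)-V_{j+1}|\le h/2
\qquad\text{and}\qquad
2^j\,|\slope(\ell_{Y_j})-\slope(\ell)|\le h.
\end{equation}
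The lines of consecutive states $X_j$ differ by at most $h$ at column $x$. Lemma~\ref{lem:drift} therefore gives
\begin{equation}\label{eq:TV}
\E\sum_{j<J}|u_j-u_{j+1}|=O(J+\Delta/h)=O(J).
\end{equation}

\subsection{From Gates to Weights}

For a state $X$ at level $0\le j<J$ and a gate $P$ with $\sigma_P\ge2^j$, define
\[
d(P,X)=\frac{\sigma_P+|c_P-q_X|}{2^j}+\frac{2^j\,|\slope(\lambda_P)-\slope(\ell_X)|+|z_P-\ell_X(c_P)|}{h},
\]
and let
\[
W(X)=\sum_{P:\ \sigma_P\ge2^j}d(P,X)^{-4}.
\]
For fixed $P$ and $j$, and for $D\ge1$, there are $O(D^3)$ states with $d(P,X)\le D$. Indeed, there are $O(D)$ choices for each of $Q$, $A$, and $B$, in this order. Since $d(P,X)\ge\sigma_P/2^j$, the gate $P$ contributes $O(2^j/\sigma_P)$ to level $j$, and $O(1)$ to all levels together. Consequently,
\begin{equation}\label{eq:total}
\sum_XW(X)=O(S).
\end{equation}

Let $I_j=\log(|g_{j+1}|/|g_j|)$. The circuit need not be balanced, so many levels may be inactive, with $I_j$ large at the others. The next lemma shows that a large value of $I_j$ requires correspondingly large weight at $Y_j$.

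\begin{lemma}\label{lem:branch}
There are random variables $T_0,\ldots,T_{J-1}\ge1$ such that $\E\sum_jT_j=O(J)$, and such that
\[
I_j=O\big(T_j^{1/2}\,W(Y_j)^{1/20}\big)
\]
holds for every $j$ and every outcome.
\end{lemma}
\begin{proof}
If level $j$ is inactive, then $I_j=0$, and we take $T_j=1$. Assume that it is active, and let $G=g_{j+1}$. Let $\mathcal{G}$ be the set of gates $P$ in the subtree of $G$ such that all nodes on the path from $G$ to $P$, including $P$, have spread at least $2^j$. The children of these gates that are not in $\mathcal{G}$ are called \emph{exits}. They are precisely the possible values of $g_j$.

For a node $P$ in the subtree, put $p_P=|P|/|G|$. For $P\in\mathcal{G}$, let $\omega_P$ be the value of $p$ at its smaller child, breaking ties arbitrarily, and let $\nu_P=\omega_Pp_P^{1/8}$.

\smallskip\noindent\emph{Averaging over the gates.}
Fix a column $x'$ of $G$. If $P\in\mathcal{G}$ contains $x'$, and $P'$ is its child containing $x'$, then $\omega_P\le p_P-p_{P'}$. Hence the sum of $\nu_P/p_P$ over these gates is at most $\int_0^1p^{-7/8}\,dp=8$. It follows that every nonnegative function $\psi$ on the columns of $G$ satisfies
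\begin{equation}\label{eq:avg}
\sum_{P\in\mathcal{G}}\nu_P\,\E_P\psi\le8\,\E_G\psi.
\end{equation}

\smallskip\noindent\emph{Distance analysis.}
For a column $x'$ of $G$ in piece $\gamma$, let
\[
\alpha(x')=1+|x'-c_G|/2^j\qquad\text{and}\qquad\beta(x')=\lambda_G(c_\gamma)-z_\gamma.
\]
Then $\E_G\alpha\le5$ and $\E_G\beta=b_j$. Every $P\in\mathcal{G}$ is a union of pieces of $G$, and $\gap(\lambda_G,P)=\E_P\beta$. Both $\sigma_P$ and $|c_P-c_G|$ are at most $2^j\,\E_P\alpha$. Both $|c_P-x|$ and $|c_P-q_{Y_j}|$ are at most $2^j(\E_P\alpha+\alpha(x))$.

Compare $\lambda_P$ with $\lambda_G$ by Lemma~\ref{lem:roof}. Next, compare $\lambda_G$ with the line $\ell+V_{j+1}$, which it meets at $c_G$. Finally, compare $\ell+V_{j+1}$ with $\ell_{Y_j}$ by~\eqref{eq:Y}. We obtain
\begin{align*}
2^j\,|\slope(\lambda_P)-\slope(\ell_{Y_j})|&\le4\,\E_P\beta+\kappa_j+h,\\
|z_P-\ell_{Y_j}(c_P)|&\le\E_P\beta+\kappa_j\,\E_P\alpha+h\big(\tfrac12+\E_P\alpha+\alpha(x)\big).
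\end{align*}
Thus $d(P,Y_j)=O\big((1+\kappa_j/h)\,\E_P\alpha+\E_P\beta/h+\alpha(x)\big)$. By~\eqref{eq:avg},
\begin{equation}\label{eq:D}
\sum_{P\in\mathcal{G}}\nu_P\,d(P,Y_j)=O(D_j),\qquad\text{where }D_j=\alpha(x)+(\kappa_j+b_j)/h.
\end{equation}

\smallskip\noindent\emph{Branching analysis.}
Let $F_j=\sum_{P\in\mathcal{G}}\omega_P^{9/10}$. Since $p_P\ge\omega_P$, we have $\omega_P^{9/10}\le\nu_P^{4/5}$. H\"older's inequality and~\eqref{eq:D} give
\begin{equation}\label{eq:F}
F_j\le\Big(\sum_{P\in\mathcal{G}}d(P,Y_j)^{-4}\Big)^{1/5}\Big(\sum_{P\in\mathcal{G}}\nu_P\,d(P,Y_j)\Big)^{4/5}=O\big(W(Y_j)^{1/5}D_j^{4/5}\big).
\end{equation}
Starting from the smaller child of $P\in\mathcal{G}$, follow larger children until an exit $g$ is reached. Then $p_g\le\omega_P$. All exits but one arise in this way, each from a different gate $P$. Therefore
\[
\E\big[2^{I_j/10}\mid\ell,G\big]=\sum_{\text{exits }g}p_g^{9/10}\le1+F_j.
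\]
The number $F_j>0$ is determined by $\ell$ and $G$. So $R_j=(2^{I_j/10}-1)/F_j$ is nonnegative and has conditional expectation at most $1$.

Put $T_j=R_j+D_j$. The conditional mean of $\alpha(x)$ is at most $5$, and so Lemma~\ref{lem:drift} yields $\E\sum_jT_j=O(J+\Delta/h)=O(J)$. By~\eqref{eq:F},
\[
2^{I_j/10}-1=R_jF_j=O\big(T_j^2\,W(Y_j)^{1/5}\big).
\]
The claim follows since $\log(1+z)=O(z^{1/4})$ for $z\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
By~\eqref{eq:TV}, Lemma~\ref{lem:branch}, and Markov's inequality, there is an absolute constant $\Lambda$ such that, with probability at least $\frac12$, both $u\in\mathcal{U}_\Lambda$ and $\sum_jT_j\le\Lambda J$. In every outcome, $\sum_jI_j=\log(2^J/|g_0|)\ge J-2$. By Lemma~\ref{lem:branch} and the Cauchy--Schwarz inequality,
\[
(J-2)^2=O\Big(\sum_jT_j\cdot\sum_jW(Y_j)^{1/10}\Big).
\]
Hence $\sum_jW(X_j+u_j)^{1/10}=\Omega(J)$ on this event. Finally, reduce the heights modulo $H$, and add the weights of the states that become identified. This preserves the total weight~\eqref{eq:total}, and does not decrease any of the values $W(X_j+u_j)$.
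\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Exact Transform}
\label{sec:exact}

Write $\|z\|$ for the distance from $z$ to the nearest integer. We use two elementary facts. First, for an integer $z$ and an arc of length $\delta$ in $\mathbb{R}/\Z$,
\begin{equation}\label{eq:arc}
\Big|\,\big|\{0\le w<N:zw/N\text{ lies in the arc}\}\big|-\delta N\,\Big|\le\gcd(z,N).
\end{equation}
Second, since $N$ has at most $2\sqrt{N}$ divisors,
\begin{equation}\label{eq:gcd}
\sum_{z=0}^{N-1}\gcd(z,N)\le2N^{3/2}.
\end{equation}

\subsection{A Polynomial Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:exactLB}]
Let $\delta=\max\{\eps,N^{-1/3}\}$. If $\delta>1/700$, the claim follows from Theorem~\ref{thm:main}, so assume that $\delta\le1/700$. Put
\[
D=\frac{1}{100\delta}\qquad\text{and}\qquad L=\frac{7\delta N}{D},
\]
and note that $D,L\le\delta N$. Restrict the circuit to the columns $x\le N/2$, and consider the lines $\ell_{t,s}$ with $0\le t<N$ and $1\le s\le n/4$. Their patterns lie inside the image.

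\smallskip\noindent\emph{Marked pixels.}
Call $(t,x)$ \emph{critical} if the fractional part of $tx/N$ lies in $(\frac12+\delta,\frac12+2\delta)$. In this case, the pattern of $\ell=\ell_{t,s}$ must contain the pixel $(x,\lceil\ell(x)\rceil)$. The whole pattern lies on or below the line $\ell+\frac12+\delta$, and this pixel is at most $3\delta$ below that line.

Call $t$ \emph{bad} if $\|tz/N\|\le\delta$ for some integer $1\le z<D$. By~\eqref{eq:arc}, at most $D(2\delta N+D)\le0.03N$ values of $t$ are bad. For a column $x$, let $m(x)$ be the number of integers $1\le t\le L$ with $\|tx/N\|\le4\delta$. Call $x$ \emph{bad} if $m(x)>72\delta L$. By~\eqref{eq:arc}, we have $\sum_{x<N}m(x)\le L(8\delta N+L)\le9\delta NL$, so at most $N/8$ columns are bad.

By~\eqref{eq:arc} and~\eqref{eq:gcd}, the number of critical pairs $(t,x)$ with $x\le N/2$ and with neither $t$ nor $x$ bad is at least
\[
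\tfrac38\delta N^2-0.03\,\delta N^2-4N^{3/2}\ge\tfrac14\delta N^2.
\]
For each such pair and each $s$, \emph{mark} the pixel in column $x$ of the pattern of $\ell_{t,s}$. Two marked pixels of the same line are at least $D$ columns apart, since $t$ is not bad.

A gate \emph{serves} a line if it belongs to the tree of that line and contains at least two of its marked pixels. A line with $k$ marked pixels is served by at least $k-1$ gates. So there are $\Omega(\delta n^3)$ pairs of a line and a gate that serves it.

\smallskip\noindent\emph{Lines served by one gate.}
Fix a gate $G$ that serves some line, and let $w$ be the distance between its extreme columns. Every served line passes within distance $1$ of all pixels of $G$, so the slopes of these lines lie in an interval of length $4/w$. For a served line $\ell$, let $x(\ell)$ be the column of its leftmost marked pixel in $G$.

Let $\ell$ and $\ell'$ be served lines such that $\varphi=\ell'-\ell$ has slope $\mu\ge0$. The marked pixels of $\ell$ in $G$ lie on or below $\ell'+\frac12+\delta$, so $\varphi(x(\ell))\ge-3\delta$. Symmetrically, $\varphi\le3\delta$ at the marked pixels of $\ell'$ in $G$. One of these is at least $D$ columns to the right of $x(\ell')$, so $\varphi(x(\ell'))\le3\delta-\mu D$. Consequently,
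\begin{equation}\label{eq:turn}
\mu\cdot\big(x(\ell)-x(\ell')\big)\ge\varphi(x(\ell))-3\delta+\mu D.
\end{equation}
We say that $\ell'$ is \emph{close} to $\ell$ if $\mu\le7\delta/D$ and $|\varphi(x(\ell))|\le4\delta$. At most $1+m(x(\ell))=O(\delta^3n)$ lines are close to $\ell$. If $\ell'$ is not close to $\ell$, then the right-hand side of~\eqref{eq:turn} is at least $\delta$.

Scan the served lines in order of slope. Make a line a \emph{leader} if it is the first line, or if it is not close to the most recent leader. Let $\ell_1,\ldots,\ell_r$ be the leaders, and let $\mu_i$ be the slope of $\ell_{i+1}-\ell_i$. By~\eqref{eq:turn} and the Cauchy--Schwarz inequality,
\[
(r-1)\sqrt{\delta}\le\sum_{i<r}\sqrt{\mu_i\big(x(\ell_i)-x(\ell_{i+1})\big)}\le\sqrt{(4/w)\cdot w}=2.
\]
Thus $G$ serves $O(\delta^{-1/2}\cdot\delta^3n)$ lines. The number of gates is $\Omega(\delta n^3/(\delta^{5/2}n))=\Omega(n^2\delta^{-3/2})$, as required.
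\end{proof}

\subsection{A Faster Algorithm with Multiplications}

Following the idea of Ewald summation~\cite{Ewa21}, we split the summation kernel into a smooth part, handled by Fourier transforms, and a narrow part, handled directly.

\begin{proof}[Proof of Theorem~\ref{thm:exactUB}]
Extend the image to the rows $0\le y<2n$ by either convention. Let $z_s=Ns+\lfloor N/2\rfloor$, and let $\chi$ be the indicator of $[0,\infty)$. We have $y=s+\lfloor tx/N+\frac12\rfloor$ if and only if $z_{s-1}<Ny-tx\le z_s$. Hence the sum along $\ell_{t,s}$ equals $C(t,s)-C(t,s-1)$, where
\[
C(t,s)=\sum_{x,y}f(x,y)\,\chi(z_s-Ny+tx),\qquad-1\le s\le N.
\]
All arguments of $\chi$ lie in $[-3n^2,3n^2]$.

\smallskip\noindent\emph{Splitting the kernel.}
Put $L=8n^2$, $R=\lceil\sqrt{n}\rceil$, and $K=\lceil(L/R)\log^2n\rceil$. Extend $\chi$ periodically from $[-L/2,L/2)$, convolve it with a Gaussian of standard deviation $R/\log n$, and truncate the Fourier series at frequency $K$. The result is an explicit trigonometric polynomial
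\[
\psi(z)=\sum_{|k|\le K}a_k\zeta^{kz},\qquad\text{where }\zeta=e^{2\pi i/L}\text{ and }|a_k|\le1.
\]
Gaussian tail bounds, in space and in frequency, give $|\psi(z)-\chi(z)|\le n^{-\omega(1)}$ for $R<|z|\le3n^2$. Up to an error of $n^{-\omega(1)}$, we may therefore replace $\chi$ by the sum of $\psi$ and the restriction of $\chi-\psi$ to $[-R,R]$.

\smallskip\noindent\emph{The smooth part.}
The contribution of $\psi$ to $C(t,s)$ is
\[
\sum_{|k|\le K}a_k\zeta^{kz_s}\sum_x\zeta^{ktx}\sum_yf(x,y)\,\zeta^{-kNy}.
\]
A polynomial of degree $p$ can be evaluated at $q$ points of a geometric progression on the unit circle with $O((p+q)\log(p+q))$ operations~\cite{Blu70}. Apply this to the innermost sum for each $x$, then to the middle sum for each $k$, and then to the outer sum for each $t$. Each stage takes $O(nK\log n)=\tilde{O}(n^{5/2})$ operations.

\smallskip\noindent\emph{The narrow part.}
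Tabulate $\chi-\psi$ at the integers in $[-R,R]$ with $O(RK)$ operations. A pair $(t,x)$ contributes only if $\lfloor N/2\rfloor+tx$ is within $R$ of a multiple of $N$. By~\eqref{eq:arc} and~\eqref{eq:gcd}, there are $O(n^{3/2})$ such pairs, and we find them by scanning all $n^2$ pairs. For each such pair and each $s$, at most one row $y$ contributes. This part takes $O(n^{5/2})$ operations.

\smallskip\noindent\emph{Precision analysis.}
The computation consists of direct sums and a constant number of stages of fast Fourier transforms. All intermediate values, and the amplification of rounding errors, are bounded by $n^{O(1)}$. So $O(\log n)$ bits of precision determine each integer $C(t,s)$ with error less than $\frac12$, and rounding recovers it exactly.
\end{proof}

\section{Conclusion and Outlook}
\label{sec:cons}

We have shown that a Hough transform with error $\Delta$ takes $\Theta(n^2\log^3n/\Delta^2)$ additions for all $1\le\Delta\le\log n$. In particular, no choice of patterns gives constant error at the cost of the Brady--Yong algorithm.

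Two problems remain. First, our bounds for the exact transform are not tight: $T(n,\frac12)$ lies between $\Omega(n^{5/2})$ and $O(n^{8/3})$, and the algorithm of Theorem~\ref{thm:exactUB} is not a summation circuit. Which exponent is correct? Second, our lower bounds rely on the absence of cancellation. Can constant error be achieved with $o(n^2\log^3n)$ additions and subtractions?

\end{document}
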